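# BUBBLES, CRASHES AND INTERMITTENCY: AN EXACT PHASE DIAGRAM FOR AN AGENT BASED MARKET

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giardina and Bouchaud found by simulation that a market of adaptive agents with finite budgets has an oscillating, an intermittent and a stable regime. They asked for a simplification in which this diagram can be derived. We give one and prove the diagram. The model keeps frozen random strategies, real price histories, delayed payoffs, the option to abstain and the budget constraint. For $N$ agents with memory $m\propto\ln N$, the regime is selected by the largest of three quantities: the trend that survives $m$ steps of mean reversion, the noise $N^{-1/2}$, and the polarization of the strategies. The fraction of time with a macroscopic mispricing has an explicit positive limit in the first regime, is a negative power of $N$ in the second, and is stretched-exponentially small in the third. We also obtain the critical impact, the period of the oscillations and a region of hysteresis.

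## 1 Introduction

Market prices alternate between quiet stretches, bursts of volatility and long excursions that end in crashes. Agent based models try to produce this behaviour from simple trading rules. In the model of Giardina and Bouchaud [1], two parameters organize the outcome: the impact $g/\lambda$ of trading on the price, and the polarization $P$ of the strategies towards trend following. Weak impact gives periodic bubbles and crashes, stronger impact gives intermittency, and a contrarian bias gives a stable price. That diagram is numerical. Its authors proposed simplifying the model until it could be predicted analytically.

The Minority Game [2] has been solved by replicas and generating functionals [3,4]. These methods extend to real histories [5] and to mixed or state dependent payoffs [6,7], but in those solutions the payoff is simultaneous with the trade and there is no budget constraint. Delayed payoffs define the dollar game [8,9], where a majority can lock into a trend [8,10].

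The closest work is that of Cheung and Wong [11]. For a related model with memory two and three strategies, they locate semi-empirically one boundary between two attractors, and this boundary depends on the initial condition. They describe as open the mechanism by which the periodic phase of [1] disappears. We know of no derivation of the three regimes.

Here we derive all three, with explicit boundaries, for a typical fixed set of strategies and independently of the initial state. Several ideas are borrowed. The picture of a bubble that saturates and is ended by a fluctuation, with a lifetime logarithmic in $N$, is given heuristically in [1]. Scoring over a finite window comes from [12]. The observation that delayed payoffs reward trading ahead of turning points is in [8].

## 2 Set up of the model

### 2.1 Basic ingredients

We make three simplifications to the model of [1].

1. There is no interest and no fundamental trading. The coin-tossing traders of [1] are kept.
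2. We first let $g,\lambda\to0$ at fixed $\kappa=g/\lambda$. Portfolios that start equal then stay equal, while the price still limits what buyers can afford.
3. Scores use the last $W$ payoffs, with arbitrary positive weights $w_j$. The case $W=1$ is exactly the case $\beta=1$ of [1]. The choice $w_j=\beta(1-\beta)^{j-1}$ truncates its general rule at any fixed depth.

### 2.2 Notations and definitions

- **Information.** Let $r_t=X_{t+1}/X_t-1$ be the return and $\chi_t$ its sign, with $\operatorname{sign}0=+1$. The history is $h_t=(\chi_{t-m},\dots,\chi_{t-1})$.

- **Strategies.** Besides abstaining, each agent has $s\ge1$ tables $a:\{\pm1\}^m\to\{\pm1\}$. Their entries are drawn once, independently, with mean $PM(h)$, where $M(h)$ is the average of the signs in $h$.

- **Scores.** At time $t$ a table has score
$$\sum_{j=1}^W w_j\,a(h_{t-1-j})\,r_{t-j}.\tag{1}$$
To remove ties, $|r_{t-j}|$ is increased by the $j$-th power of a positive infinitesimal. Then no score vanishes, and two tables tie only if they agree on all the histories in (1). In that case the lower index is used.

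- **Decisions.** Independently at each step, with probability $p\in(0,1)$, an agent buys or sells on a fair coin toss. Otherwise she follows her best table if its score is positive, and abstains if it is not.

- **Price.** Let $n_t^\pm$ be the fractions of buyers and sellers, and let $Z_t$ be the price in units of cash per share outstanding. Buyers bid a fraction $g$ of their cash and sellers offer a fraction $g$ of their shares. The linear impact rule gives $r_t=\kappa(n_t^+/Z_t-n_t^-)$, that is,
$$\Delta_t:=Z_{t+1}-Z_t=\kappa\,(n_t^+-n_t^-Z_t).\tag{2}$$
We take $0<\kappa<1$, which keeps the price positive.

The initial state consists of arbitrary past returns and a price $0<Z_0\le K:=1+4/p$.

### 2.3 Summary of the parameters and main results

Fix $s,p,\kappa,W$ and the weights. Let $N\to\infty$ with
$$m/\ln N\to\theta\in(0,\infty),\qquad |P|=N^{-\gamma+o(1)},\quad 0<\gamma\le\infty .$$
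The sign of $P$ is fixed, and $\gamma=\infty$ includes $P=0$. The usual Minority Game scaling $2^m\propto N$ is $\theta=1/\ln2$. Define
$$A=1-2^{-s},\qquad v=p+(1-p)A,\qquad k=\kappa v/2,$$
$$\delta=(1-k)^m=N^{-\omega+o(1)},\qquad \omega=\theta\,|\ln(1-k)|,\qquad \Lambda=\delta+\max(P,0),$$
$$z_\pm=\Big(\frac{2v-p}{p}\Big)^{\pm1},\qquad k_+=\frac{\kappa p}{2},\qquad k_-=\kappa\Big(v-\frac p2\Big),\qquad T_\pm=\frac{\ln N}{2|\ln(1-k_\pm)|}.$$

The *frequency* of an event is the long-time average of its probability, given the strategies. Bounds on frequencies hold for both the upper and the lower limit. Our order parameter $\psi(u)$ is the frequency of $|Z_t-1|>u$. The letters $c,C,u_0$ denote positive constants independent of $N$.

**Theorem.** *With probability tending to one, the strategies are such that the following holds for every initial state.*

**(O) Oscillatory regime.** *Suppose $\omega<\min(\gamma,\frac12)$, or $P>0$ and $\gamma<\frac12$. The market enters a cycle of bubbles reaching $z_++o(1)$ and crashes reaching $z_-+o(1)$. The mean period is $(1+o(1))T$, and for fixed $u\le u_0$,*
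$$T=2m+T_++T_-,\qquad \psi(u)=\frac{T_++T_-}{T}+o(1).\tag{3}$$
*Once started, the cycle lasts at least $\exp(N\Lambda^2/m^5)$ steps with probability tending to one.*

**(I) Intermittent regime.** *Suppose $\omega>\frac12$ and $\gamma>\frac12$. For every fixed $\varepsilon>0$ and all $N^{-1/2+\varepsilon}\le u\le u_0$,*
$$N^{-C}\le\psi(u)\le N^{-c}.$$
*The same bounds hold for the frequency of $|r_t|>u$. With frequency at least $N^{-C}$, the price jumps in one step by $\pm\kappa(1-p)A+o(1)$, and the next $c\ln N$ returns all exceed $N^{-1/4}$ in size.*

**(S) Stable regime.** *Suppose $P<0$ and $\gamma<\min(\omega,\frac12)$. For $C|P|\le u\le u_0$,*
$$\psi(u)=\exp\big(-N^{1-2\gamma+o(1)}\big).$$

**(H) Hysteresis.** *Suppose $P<0$ and $\omega<\gamma<\frac12$, so that (O) applies. There are nevertheless initial states from which $|Z_t-1|\le C|P|$ for $\exp(NP^2/m^5)$ steps, with probability tending to one.*

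The three regimes cover all the parameters except their common boundaries:

| Largest of $\delta$, $N^{-1/2}$ and the size of $P$ | Regime |
|---|---|
| $\delta$ | oscillatory |
| $N^{-1/2}$ | intermittent |
| the polarization, with $P>0$ | oscillatory |
| the polarization, with $P<0$ | stable |

At $P=0$ the oscillations give way to intermittency at
$$\kappa_c=\frac2v\big(1-e^{-1/(2\theta)}\big),\qquad\text{that is,}\qquad \kappa_c=\frac{2-\sqrt2}{v}\ \text{ when } 2^m\propto N.\tag{4}$$
In the latter scaling, $\kappa_c$ lies inside $(0,1)$ for every $s\ge2$.

## 3 Kinematics of the model

Each agent sells with probability at least $p/2$. Hence $\mathbb EZ_t\le K$, and $n_t^-\ge p/4$ except with probability $e^{-cN}$. If $n^-\ge p/4$ during the last $N$ steps, then $Z_t\le4/p+(1-\kappa p/4)^NZ_{t-N}$. If it has held since time $0$, then $Z_t\le K$. Markov's inequality therefore gives $\mathbb P(Z_t>K)\le Ce^{-cN}$ for all $t$.

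This is far below every frequency in the theorem. We count such steps among the non-calm steps defined below, and we stop all conditional estimates when one occurs. We may thus assume $Z_t\le K$.

### 3.1 Patterns of signs

Put $D=W+1$. A time $t$ is a *repeat*, with lag $L$, if $h_t=h_{t-L}$ for some $2\le L\le D$. Equivalently, the last $m+L$ signs have period $L$. Other times are *fresh*. Only at a repeat does the current history appear in (1).

An *episode* is a maximal interval of repeats. It is a *trend* if its history is constant, and *cyclic* otherwise.

We use a weak form of the Fine–Wilf theorem [13]:

> If a word has period $L'\le D$ and contains $2D$ consecutive letters with period $L\le D$, then the whole word has period $L$.

Indeed, any two letters at distance $L$ can be moved into that block by a multiple of $L'$.

**Lemma 1.**

(a) *At a repeat $t$, the history has a unique continuation of period at most $D$. The terms of (1) with $h_{t-1-j}=h_t$ all have returns of the same sign $\sigma_t$. This is the value that the continuation predicts for $\chi_{t+1}$.*

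(b) *An episode ends at the first sign that deviates from the continuation. The next $m-2D$ steps are fresh.*

(c) *If an episode starts at $t$ with lag $L$, and $t_0=t-m-L$, then $\chi_{t_0},\dots,\chi_{t-1}$ has period $L$ and $\chi_{t_0-1}\ne\chi_{t_0+L-1}$.*

(d) *If, for some $L\le D$, the longest $L$-periodic suffix of the signs before $t$ has length between $2D$ and $m+1$, then $t$ is fresh.*

*Proof.* (a) Uniqueness follows from the fact above. If $h_t=h_{t-L}$, the corresponding return has sign $\chi_{t+1-L}$, which is the predicted $\chi_{t+1}$.

(b) A conforming sign makes $t+1$ a repeat. After a deviation at $t$, the next $m-2D$ histories contain $\chi_{t-2D},\dots,\chi_t$. By the same fact they have no period at most $D$.

(c) This says that $t$ is a repeat with lag $L$ and $t-1$ is not.

(d) A repeat would make that suffix at least $m+2$ long. ∎

### 3.2 The mean order flow

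An agent's *type* at time $t$ is the list of her entries at $h_t$ and at the histories in (1). There are at most $2^{sD}$ types, and their law is within $O(|P|)$ of uniform. Unless she tosses a coin, her decision depends only on her type and the past returns.

Let $\nu_t^\pm$ be the probabilities that an agent with newly drawn tables would buy or sell at time $t$. Set
$$k_t=\kappa\nu_t^-\in[\kappa p/2,\kappa],\qquad z_t=\nu_t^+/\nu_t^-,\qquad c_0=2(1-p)A/v .$$

**Lemma 2.** *At every step $z_--o(1)\le z_t\le z_++o(1)$, and the step is of one of two kinds.*

- *At a **plain** step, $k_t=k+O(|P|)$ and $z_t=1+c_0PM(h_t)+O(P^2)$. All fresh steps are plain.*
- *At a **herd** step, $t$ is a repeat and $\sigma_t(z_t-1)\ge c$.*

*If the terms of (1) carried by $h_t$ outweigh all the others together, the step is a herd step **in unison**. Apart from coin tosses, the agents with a table satisfying $a(h_t)=\sigma_t$ then play $\sigma_t$, and the others abstain. In that case $z_t=z_{\sigma_t}+o(1)$ and $k_t=k_{\sigma_t}+o(1)$.*

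*Proof.* Replacing $a$ by $-a$ flips the score. So an agent has a positive score with probability $A_t=A+O(|P|)$, and $\nu_t^++\nu_t^-=v+O(|P|)$. Together with $\nu_t^\pm\ge p/2$, this gives the range of $z_t$.

At a fresh step the choice of table is independent of the entries at $h_t$. Hence
$$\nu_t^\pm=\tfrac p2+\tfrac12(1-p)A_t\big(1\pm PM(h_t)\big),$$
which is the plain case. If the terms carried by $h_t$ dominate, each score has the sign of $\sigma_ta(h_t)$, which gives unison.

For the remaining repeats, take $\sigma_t=+1$; the other sign is symmetric. Write the score as $V+a(h_t)U$ with $U>0$, and compare with the decision that $V$ alone would give.

- If $V$ alone gives a purchase, the same table is still best and has positive score. The true decision is a purchase.
- If the true decision is a sale, the chosen table has $V>0$ and maximal $V$. Any table with the same $V$ also sells. So $V$ alone gives a sale.

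For every type, the true decision is therefore at least the one given by $V$. If the two agree for all types, the computation for fresh steps applies. Otherwise a type of probability at least $c$ increases $\nu_t^+-\nu_t^-$, and the step is a herd step. ∎

### 3.3 Fluctuations

Let $q_t$ be the sum over types of the absolute difference between the empirical fraction and the probability. Given the tables, it depends only on the last $m+D$ signs.

**Lemma 3.** *With probability tending to one, the tables satisfy the following along every string of signs.*

(i) *$q_t^2\le Cm/N$.*

(ii) *$\sum q_t^2\le Cm/N$ over any interval $[t_1,t_2]$ of at most $m$ steps for which $h_{t_1-D},\dots,h_{t_2}$ are distinct.*

*Given the tables and the past, write $\Delta_t=d_t+\xi_t$, where $d_t$ is the conditional mean. Then $d_t=k_t(z_t-Z_t)+O(q_t)$. For $x>0$ and $|y|\le c$,*
$$\mathbb P(|\xi_t|>x)\le2e^{-cNx^2},\qquad \mathbb P\big(|\xi_t-y|\le N^{-1/2}\big)\ge c\,e^{-CNy^2}.\tag{5}$$

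*Proof.* For a fixed string, Hoeffding's inequality gives $\mathbb Ee^{cNq_t^2}\le2$. In (ii), steps that are congruent modulo $D+1$ use disjoint table entries. Hölder's inequality then gives $\mathbb E\exp(c'N\sum q_t^2)\le2^m$. A union bound over the $2^{O(m)}$ relevant strings proves (i) and (ii).

The formula for $d_t$ follows from (2). The noise $\xi_t$ is a sum of $N$ independent centred terms of size $O(1/N)$, which gives the first bound in (5).

For the second bound, condition on the set of coin tossers, of size $n$. Then
$$\xi_t=\xi'+\kappa(1+Z_t)(H-n/2)/N,$$
where $H$ is a fair binomial with $n$ trials and $\xi'$ is determined by the set. With probability at least $\frac12$ we have $n\ge pN/2$ and $|\xi'|\le CN^{-1/2}$. There are then at least $c\sqrt N$ admissible values of $H$, all within $C(N|y|+\sqrt N)$ of $n/2$. By Stirling's formula each has probability at least $cN^{-1/2}e^{-CNy^2}$. ∎

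From now on the tables are fixed and satisfy Lemma 3. To *steer* a step means to require an event of the second kind in (5). Put
$$\eta_0=\sqrt{m/N}+P^2,\qquad \eta_1=\eta_0+\max(-P,0).$$
For $\eta_0\le\eta=o(1)$, a step is *$\eta$-calm* if $|\xi_t|\le\eta$. This fails with probability at most $Ce^{-cN\eta^2}$.

Define the gap $G_t=1+c_0PM(h_t)-Z_t$. At a plain calm step,
$$\Delta_t=k_tG_t+O(\eta),\tag{6}$$
and at every step,
$$G_{t+1}=G_t-\Delta_t+\frac{c_0P}{m}(\chi_t-\chi_{t-m}).\tag{7}$$
We call $t$ a *kick* if $\chi_t\ne\chi_{t-m}$. Two consequences will be used repeatedly.

**Relaxation.** Since $m|P|\to0$, a product of $j=O(m)$ factors $1-k_t$ from plain steps equals $(1+o(1))(1-k)^j$. After $j\le m$ consecutive plain calm steps we therefore have
$$|Z-1|\le C\big((1-k)^j+|P|+\eta\big).\tag{8}$$

**Prolonging a run.** At a plain $\eta_0$-calm step, (6) gives $\chi_tG_t\ge-C\eta_0$. By (7), $\chi_tG_{t+1}\ge-C\eta_1$, and the bound improves to $-C\eta_0$ if $t$ is not a kick. If $t+1$ is plain, we can therefore steer $\chi_{t+1}=\chi_t$ with probability at least $e^{-CN\eta_1^2}$. If $t$ is not a kick, the probability is at least $e^{-CN\eta_0^2}$.

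This can be iterated. Put $\sigma=\chi_t$, and at each further plain step steer $\sigma\Delta$ to within $N^{-1/2}$ of $\max(\sigma d,2N^{-1/2})$. Then $0<\sigma\Delta\le\max(\sigma G,0)+C\eta_0$, so the lower bound on $\sigma G$ worsens by at most $C\eta_1$ per step. A run can thus be prolonged through up to $2m$ plain steps, all $Cm\eta_1$-calm, with probability at least
$$\exp(-CNm^3\eta_1^2).\tag{9}$$

### 3.4 Short cycles cannot sustain large price swings

Agents who have learned a cycle sell at its peaks and buy at its troughs. This limits its amplitude.

**Lemma 4.** (a) *If all times within $D$ of $t$ are $\eta$-calm and belong to one cyclic episode, then $|Z_t-1|\le C(|P|+\eta)$.*

(b) *From any time in a cyclic episode, the episode ends within $O(1)$ steps with probability at least $e^{-CN\eta_1^2}$.*

*Proof.* (a) Consider a peak, where $\chi_j=+1$ and $\chi_{j+1}=-1$. Then $\sigma_j=-1$, so $z_j\le1+C|P|$ by Lemma 2. Since $\Delta_j\ge0$, we have $Z_j\le z_j+C\eta$. Therefore
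$$Z_{j+1}=(1-k_j)Z_j+k_jz_j+O(\eta)\le1+C(|P|+\eta).$$
Likewise the price at a trough is at least $1-C(|P|+\eta)$. Runs in a cyclic episode are shorter than $D$, and the price is monotone between a peak and a trough. This proves (a).

(b) Let the next steps be $\eta_0$-calm. After $D$ of them, take the first $j$ at which the continuation predicts $\chi_{j+1}\neq\chi_j$. If $j$ or $j+1$ is a herd step, the price just before or after that step is at distance at least $c$ from $1$. By (a), the episode then ends within $O(1)$ steps. If both steps are plain, steer $\chi_{j+1}=\chi_j$. ∎

## 4 The oscillatory regime

### 4.1 A qualitative discussion

When a bubble ends, the histories that follow are new to the scores. The agents split evenly, and their budgets pull the price back towards $1$. This return is monotone, so it is itself a trend. The scores recognize it only after $m+2$ steps, when the gap has shrunk to order $\delta$.

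If that remnant exceeds both the noise and the contrarian bias, the agents lock onto it and produce a crash. The recovery from the crash starts the next bubble in the same way. Stronger impact closes the gap faster and leaves less to be learned. This is why increasing $g/\lambda$ destroys the oscillations.

### 4.2 Saturation of a bubble or a crash

Call the start of a trend of sign $\sigma$ a *launch* if, at some level $\eta=o(1)$:

- the $m-2D$ preceding steps are calm;
- the steps of the trend are calm up to and including its first herd step;
- the plain steps among these have sign $\sigma$.

**Lemma 5.** (a) *The expected remaining duration of any trend of sign $\sigma$ is at most $(1+o(1))T_\sigma$.*

(b) *After a launch, a herd step occurs within $W$ steps and moves the price by at least $c$ in the direction $\sigma$. If the later steps are calm, the trend ends at $Z=z_\sigma+o(1)$. Its duration $\tau$ satisfies $\mathbb E|\tau-T_\sigma|=o(m)$.*

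*Proof.* (a) Within $W$ steps all the histories in (1) equal $h_t$, so the steps are in unison. The set of active agents is then fixed. Hence $d_t=\hat k(\hat z-Z_t)$ exactly, with constants $\hat k=k_\sigma+o(1)$ and $\hat z=z_\sigma+o(1)$. For $Y_t=\sigma(\hat z-Z_t)$,
$$Y_{t+1}=(1-\hat k)Y_t-\sigma\xi_t.\tag{10}$$

Fix a large $R$. While $Y_t>RN^{-1/2}$, the conditional mean of $Y_{t+1}^2$ is at most $\varrho Y_t^2$, where $\varrho=(1-\hat k)^2+C/R^2$. This stage therefore outlasts $j$ steps with probability at most $CN\varrho^j$. Its expected length is at most $\ln N/|\ln\varrho|+O(1)$.

Once $Y\le RN^{-1/2}$, it stays so, because $Y$ cannot increase while the trend continues. By (5), each step then ends the trend with probability at least $c(R)>0$. Letting $R\to\infty$ after $N\to\infty$ proves (a).

(b) The steps before the launch are fresh by Lemma 1(b). By (8), until the first herd step $Z=1+o(1)$ and the last $W$ returns are $o(1)$. The herd step therefore has $\sigma\Delta\ge c$.

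This return is credited to the constant history. It outweighs all the terms on other histories until they have left the window. Every later step of the trend is thus in unison, and (10) applies. The range of $z_t$ and the bound $k_t\le\kappa$ show that (10) starts from $Y\ge(1-\kappa)|z_\sigma-1|-o(1)$.

With $\eta$-calm steps, $Y\ge-C\eta$ throughout, and the sign can change only when $Y\le C\eta$. This gives the final price. With probability $1-o(1)$, we have $|\xi_t|\le\sqrt{m/N}$ for the next $Cm$ steps. Then (10) gives $\tau\ge(1-o(1))T_\sigma$. Together with (a), this proves the last claim. ∎

### 4.3 From one trend to the next

In region (O), $\Lambda$ exceeds $\eta_1$ by a positive power of $N$. Take $\eta=\Lambda/m^2$.

**Lemma 6.** *Suppose a trend of sign $-\sigma$ ends at time $t_0$ with $Z=z_{-\sigma}+o(1)$, and the following steps are $\eta$-calm. Then a trend of sign $\sigma$ is launched at time $t_0+m+2$.*

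*Proof.* We have $\chi_{t_0}=\sigma$ and $\sigma G_{t_0+1}\ge c$. While the new run continues, the steps up to $t_0+m+1$ are fresh by Lemma 1(b,d). The steps $t_0+1,\dots,t_0+m-1$ are kicks. At plain steps, (6) and (7) give
$$\sigma G_{t+1}=(1-k_t)\,\sigma G_t+\frac{2c_0P}{m}\mathbf 1_{\{t\text{ is a kick}\}}+O(\eta).$$
The first herd step comes at most $O(1)$ steps after the last kick. Up to that step,
$$\sigma G_t\ge\begin{cases}c\delta+cP/m-C\eta,&P>0,\\ c\delta-C|P|/m-C\eta,&P\le0.\end{cases}$$
Both bounds are at least $c\Lambda/m\gg\eta$. By (6) and induction, the run does continue. ∎

### 4.4 Nucleation and the long-time average

The next lemma holds in all three regimes.

**Lemma 7.** *From any state, a launch occurs within $Cm$ steps with probability at least $\exp(-CNm^3\eta_1^2)$.*

*Proof.* If no episode is in progress, take one $\eta_0$-calm step and prolong its run until an episode starts. This takes at most $m+3$ steps.

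Next, end the episode. A trend ends within $Cm$ steps with probability at least $\frac12$, by Lemma 5(a). For a cyclic episode use Lemma 4(b).

Now take one $\eta_0$-calm step. Its run has length at most $D+1$. Prolong this run. By Lemma 1(b,d), the steps are fresh until its length reaches $m+2$. Continue until the first herd step, and require that step to be calm. This is a launch, and (9) bounds the probability. ∎

**Proof of (O).** Divide time into blocks of about $B=\exp(N\Lambda^2/m^5)$ steps. With probability $1-o(1)$, all the steps of a block are $\Lambda/m^2$-calm. Since $\Lambda/\eta_1\ge N^c$, Lemma 7 gives a launch within the first $o(B)$ steps, also with probability $1-o(1)$. Lemmas 5 and 6 then make bubbles and crashes alternate until the block ends.

A half-cycle of sign $\sigma$ has length $m+O(1)+\tau$. It has $|Z-1|>u$ for $\tau+O(1)$ steps, because by (8) the return to $1$ spends only $O(1)$ steps at distance more than $u$. A block contains at most $B/m$ half-cycles. By Lemma 5(b), replacing every $\tau$ by $T_\sigma$ changes the totals by $o(B)$ in mean. This proves (3) and the lifetime bound. ∎

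## 5 The intermittent regime

### 5.1 Large deviations of the price come from episodes

Let $\pi$ be the frequency of episode starts. The following bound will also be used in Section 6.

**Lemma 8.** *If $\eta_0\le\eta=o(1)$ and $u\ge C(\delta+|P|+\eta)$, then $\psi(u)\le Cm\,(\pi+e^{-cN\eta^2})$.*

*Proof.* Suppose $t$ is not in a trend, and $[t-m,t+D]$ contains no non-calm step and no start or end of an episode. Either all these steps are fresh, or they all lie in one cyclic episode. By (8) or Lemma 4(a), $|Z_t-1|\le u$.

Each non-calm step, start or end excludes $O(m)$ times. Each trend contributes $O(m)$ times in mean, by Lemma 5(a). ∎

For the rest of this section $\omega,\gamma>\frac12$. Then $|P|\le N^{-1/2}$ and $N\eta_1^2=O(m)$. Fix $b\in(0,1)$ so small that $(1-b)\omega>\frac12$.

### 5.2 Episodes are rare

We bound the probability that an episode starts at $t$ with lag $L$. Put $t_0=t-m-L$ and condition on the past at time $t_0+2D$. By Lemma 1(c), all the signs up to $t-1$ are then prescribed.

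Along the prescribed string, the steps in $I=[t_0+2D,\,t_0+m-1]$ are fresh by Lemma 1(d). The histories they involve are distinct, since the longest $L$-periodic suffix of $h_j$ has length $j-t_0$. Lemma 3(ii) gives $\sum_Iq_j^2\le Cm/N$. By (5), also $\sum_I\xi_j^2\le Cm/N$, except with probability $e^{-m}$.

For $x_j=Z_j-1$ we have
$$|x_{j+1}|\le(1-k_j)|x_j|+C(q_j+N^{-1/2})+|\xi_j|.$$
On the last $\lfloor bm\rfloor$ steps of $I$, the contribution of the initial value is below $N^{-1/2}$. Young's convolution inequality gives $\sum x_j^2\le Cm/N$ over these steps. Hence $\sum d_j^2\le Cm/N$ over them as well.

At least $bm/3$ of these steps therefore have $|d_j|\le C'N^{-1/2}$. Whether a step has this property is known before it is taken. By (5), such a step produces the prescribed sign with conditional probability at most $1-c$. Summing over $L$,
$$\pi\le D\big(e^{-m}+(1-c)^{bm/3}\big)\le N^{-c}.$$

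Lemma 8 with $\eta=\eta_0$ gives the upper bound on $\psi$. It transfers to returns, because $|r_t|>u$ forces $|Z_t-1|>u/3$ or $|Z_{t+1}-1|>u/3$.

### 5.3 Bursts recur

We produce a jump from any state, within $Cm$ steps, with probability at least $N^{-C}$.

First wait for $\lceil(1-b)m\rceil$ fresh $\eta_0$-calm steps. By (8), $|Z-1|\le C\eta_0$. Then steer the successive prices to within $N^{-1/2}$ of
$$1+xN^{-1/2},\qquad x=-6,\,-2,\,+2,\,-2,\,+2,\dots$$
After the first of these steps, the signs are $+,+,-,+,-,\dots$

An episode may be in progress initially, or may start before $2D+2$ steps have been steered. In that case end it, using Lemma 5(a) or Lemma 4(b), and begin again. This costs a factor $N^{-C}$. By Lemma 1(b), the second attempt cannot be interrupted. From then on, Lemma 1(d) keeps the steps fresh until the alternating suffix has length $m+2$.

For the step that completes this suffix, use $x=\pm R$ in place of $\pm2$. Choose the constant $R\ge2$ so that $w_1(R-1)>8\sum_{j\ge2}w_j$.

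Each steered step after the first has probability at least $c\exp(-CNq_j^2)$. Lemma 3(ii) applies while the suffix has length between $2D$ and $m-1$. Lemma 3(i) covers the other $O(1)$ steps, including the first. The total probability is at least $e^{-Cm}\ge N^{-C'}$.

At the next time $t$ we have $h_t=h_{t-2}$, and the last return dominates (1). The step is in unison with $\sigma=\chi_{t-1}$. If it is calm,
$$\Delta_t=k_\sigma(z_\sigma-1)+o(1)=\sigma\kappa(1-p)A+o(1).$$

This jump breaks the alternation, so $m-2D$ fresh steps follow. With probability $1-o(1)$ they are all $\eta_0$-calm, and then
$$\Delta_{t+j}=-(1+o(1))\,k(1-k)^{j-1}\Delta_t+O(\eta_0).$$
The returns thus stay above $N^{-1/4}$ in size for $c\ln N$ steps. Such bursts have frequency at least $N^{-C}/(Cm)$. This completes the proof of (I). ∎

## 6 Market stability and hysteresis

Let $P<0$ and $\gamma<\frac12$. Put $J=2c_0|P|/m$ and $\eta=J/m$. In this section "calm" means $\eta$-calm.

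### 6.1 Contrarians freeze the pattern of signs

Write $y_t=\chi_tG_t$. At a plain calm step, (6) and (7) give $y_t\ge-C\eta$ and
$$\chi_tG_{t+1}=(1-k_t)y_t-J\,\mathbf 1_{\{t\text{ is a kick}\}}+O(\eta).\tag{11}$$
Treating separately the cases where the sign changes and where it does not, we obtain
$$y_{t+1}\le\max\{J+C\eta,\ (1-k_t)y_t+C\eta\}.\tag{12}$$
So the bound $y_t\le J+C\eta$, once true, persists along plain calm steps. Call a kick *sharp* if this bound holds at it.

After a sharp kick, (11) gives $\chi_tG_{t+1}\le-kJ/2$, so the sign flips. For any fixed number of further plain calm steps, $y$ stays above $cJ$. During these steps the sign flips at kicks and repeats otherwise. In both cases
$$\chi_{t+1}=\chi_{t-m}.\tag{13}$$
The signs thus copy themselves with period $m+1$. This prevents the formation of any short period.

**Lemma 9.** *Suppose a sharp kick occurs at $t_1$, and the steps $t_1,\dots,t-1$ are fresh and calm. Then no episode of lag $L$ with $t-L-1\ge t_1$ starts at $t$.*

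*Proof.* Suppose one does. Put $t_0=t-m-L$ and $t^*=t-L-1=t_0+m-1$. Let $t_2$ be the last kick in $[t_1,t^*]$. It is sharp. We first show that $t^*-t_2<2D$.

If the periodic word is constant, $t^*$ is itself a kick, by Lemma 1(c). Otherwise, $\chi_j=\chi_{j-m}$ on $(t_2,t^*]$. The signs on this interval then belong to the cyclic repetition of the word $\chi_{t_0},\dots,\chi_{t^*}$, whose runs are shorter than $2D$. But if $t^*-t_2\ge2D$, the $2D$ signs that follow the sharp kick would all be equal. This proves the claim.

Rule (13) therefore holds at all the times $t^*,\dots,t-2$:
$$\chi_{j+m+1}=\chi_j,\qquad j=t_0-1,\dots,t_0+L-2 .$$
Sum these $L$ identities. The left side is a sum over one full period, so it equals $\chi_{t_0}+\dots+\chi_{t_0+L-1}$. Cancelling common terms gives $\chi_{t_0+L-1}=\chi_{t_0-1}$. This contradicts Lemma 1(c). ∎

### 6.2 The stable regime

Assume also $\gamma<\omega$, and choose $b\in(0,1)$ with $(1-b)\omega>\gamma$. Let an episode end at $t_e$, and put $t_b=t_e+\lceil(1-b)m\rceil$.

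Suppose the next episode starts at $t$, with lag $L$, and all the steps in between are calm. Put $t^*=t-L-1$. By Lemma 1(b), $t^*\ge t_e+m-3D$. Since $\delta^{1-b}=o(J)$, inequality (12) makes every kick in $[t_b,t^*]$ sharp. By Lemma 9 there is no such kick.

In particular $t^*$ is not a kick, so the new episode is cyclic. Its signs change within the last $D$ steps before $t^*$, and there they equal the signs $m$ steps earlier. Define
$$t'=\min\{j\ge t_b:\ \chi_{j+1-m}\ne\chi_{j-m}\}.$$
We have shown that $t'+1\le t^*$, and that neither $t'$ nor $t'+1$ is a kick.

Now drop the supposition, and note that $t'$ is a stopping time. If $t'$ and $t'+1$ are fresh, one of them is a kick with probability at least
$$\pi_0=e^{-CN\eta_0^2}.$$
To see this, require step $t'$ to be $\eta_0$-calm. If it is not a kick, steer $\chi_{t'+1}=\chi_{t'}$, which makes $t'+1$ a kick.

So after each episode, with conditional probability at least $\pi_0$, no further episode can start before a non-calm step occurs. Counting episodes gives
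$$\pi\le Ce^{-cN\eta^2}/\pi_0 .$$
The ratio $\eta/\eta_0$ is at least a positive power of $N$, and $N\eta^2=N^{1-2\gamma+o(1)}$. Lemma 8 now gives the upper bound in (S). The lower bound follows from Lemmas 7 and 5(b), since $\eta_1=(1+o(1))|P|$. ∎

### 6.3 Coexistence

Lemma 9 makes no assumption on $\omega$. Start from a history whose first half is negative and whose second half is positive, with $G_0=J/2$.

If step $0$ is calm, it is a sharp kick. The steps $0,\dots,D+1$ are fresh, because their histories contain both signs and a run of length $2D$. By Lemma 9, no episode starts before the first non-calm step. Until then all steps are plain, so $|Z_t-1|\le C|P|$.

A step is non-calm with probability at most $C\exp(-cNP^2/m^4)$. A union bound proves (H). ∎

## 7 Summary and conclusion

We have proved a three-regime phase diagram for a simplified form of the market of [1], for any number of strategies and any finite scoring window. The regimes are arranged as in the simulations of [1]. Oscillations occur at weak impact and intermittency above the threshold (4). A small contrarian bias gives stability, and a trend-following bias restores the oscillations.

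The order parameter jumps at the border of the oscillatory regime, and (H) gives coexistence on the contrarian side. Bubbles last longer than crashes, since $T_+>T_-$. In this model the asymmetry needs no interest rate and comes from the budgets alone.

The result has the following limits.

- It concerns $m\propto\ln N$, and polarizations that vanish as an arbitrarily small power of $N$ or faster. It does not treat fixed $P\ne0$ or the boundaries themselves.
- The simulations of [1] use $m=5$, finite $g$, fundamentalists and a long exponential score memory. We do not derive their numerical threshold $g/\lambda\approx0.4$.
- In the intermittent regime we prove polynomially rare jumps of order one, with volatility clustered over times of order $\ln N$. We do not obtain the Pareto exponent or the long-range correlations measured in [1].

Including an unbounded score memory and the redistribution of wealth at finite $g$ is the natural next step.

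## References

1. I. Giardina and J.-P. Bouchaud, *Bubbles, crashes and intermittency in agent based market models*, Eur. Phys. J. B 31, 421 (2003); cond-mat/0206222.
2. D. Challet and Y.-C. Zhang, Physica A 246, 407 (1997).
3. D. Challet, M. Marsili and R. Zecchina, Phys. Rev. Lett. 84, 1824 (2000).
4. J. A. F. Heimel and A. C. C. Coolen, *Generating functional analysis of the dynamics of the batch minority game with random external information*, cond-mat/0012045.
5. A. C. C. Coolen, *Generating functional analysis of Minority Games with real market histories*, cond-mat/0410335.
6. A. De Martino, I. Giardina and G. Mosetti, *Statistical mechanics of the mixed majority-minority game with random external information*, cond-mat/0305625.
7. P. Papadopoulos and A. C. C. Coolen, *Theory of agent-based market models with controlled levels of greed and anxiety*, arXiv:0908.0809.
8. J. V. Andersen and D. Sornette, *The \$-game*, Eur. Phys. J. B 31, 141 (2003); cond-mat/0205423.
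9. F. F. Ferreira and M. Marsili, *Real payoffs and virtual trading in agent based market models*, cond-mat/0311257.
10. M. Marsili, Physica A 299, 93 (2001).
11. W. Y. Cheung and K. Y. M. Wong, *Price trends in a simplified model of the Wealth Game*, arXiv:0910.5549.
12. M. L. Hart, P. Jefferies and N. F. Johnson, *Dynamics of the time horizon minority game*, cond-mat/0102384.
13. N. J. Fine and H. S. Wilf, *Uniqueness theorems for periodic functions*, Proc. Amer. Math. Soc. 16, 109 (1965).
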